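\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\Fpbar}{{\bar{\FF}_p}}
\newcommand{\aupper}{\overline{\alpha}}
\newcommand{\alower}{\underline{\alpha}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Case}[2]{\par\smallskip\noindent
  \textbf{Case #1}.\enspace\emph{#2}\enspace\ignorespaces}

\begin{document}

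\title[Points of maximal arithmetic degree]
  {A short construction of points of maximal arithmetic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant polynomial self-map of~$\Aff^2$ over~$\Qbar$
that is algebraically stable or quadratic. A theorem of Kawaguchi and
Silverman provides a Zariski dense set of points, with pairwise
disjoint orbits, whose arithmetic degree is the dynamical degree
of~$f$. In this paper we give a short elementary proof. One lemma on
polynomial maps over finite fields handles all algebraically stable
maps, in every dimension, and no classification theorem is needed for
quadratic maps. We also give direct proofs for the four families of
maps for which Kawaguchi and Silverman verified their conjecture on
arithmetic degrees.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:X\dashrightarrow X$ be a dominant rational self-map of a normal
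projective variety over~$\Qbar$, and write~$\rho$ for spectral radius.
The growth of the iterates of~$f$ is measured by the \emph{dynamical
degree}
\[
  \delta_f=\lim_{n\to\infty}\rho\bigl((f^n)^*,\NS(X)_\RR\bigr)^{1/n}.
\]
Now fix an ample Weil height~$h$ on~$X$, and let $P\in X(\Qbar)$ have
a well-defined forward orbit. The growth of this orbit is measured by
the \emph{arithmetic degree}
\[
  \alpha_f(P)=\lim_{n\to\infty}\max\bigl\{1,h(f^n(P))\bigr\}^{1/n}.
\]
We write $\aupper_f(P)$ and $\alower_f(P)$ for the corresponding upper
and lower limits; they do not depend on~$h$. Kawaguchi and
Silverman~\cite{KSdeg,Sil} proposed the following statements.

\begin{conjecture}
\textup{(a)} The limit $\alpha_f(P)$ exists.
\textup{(b)} It equals~$\delta_f$ when the orbit of~$P$ is Zariski dense.
\textup{(c)} It is an algebraic integer.
\textup{(d)} For fixed~$f$, it takes finitely many values.
\end{conjecture}

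Parts~(c) and~(d) are now known to fail for some rational maps; see
the survey~\cite{Mat}.

Our main subject is the evidence for~(b) that comes from polynomial
maps $f:\Aff^N\to\Aff^N$, viewed as rational self-maps of~$\PP^N$. Here
$\delta_f=\lim\deg(f^n)^{1/n}$, and~$f$ is \emph{algebraically stable}
if $\deg(f^n)=\deg(f)^n$ for every~$n\ge1$. For $N=2$, the next result
is~\cite[Theorem~3]{KS}.

\begin{theorem}
\label{thm:main}
Let $f:\Aff^N\to\Aff^N$ be a dominant polynomial map over~$\Qbar$
satisfying one of the following conditions\textup:
\begin{itemize}
\item[\textup{(a)}] $f$ is algebraically stable.
\item[\textup{(b)}] $N=2$ and $\deg(f)=2$.
\end{itemize}
Then there is a Zariski dense set of points $P\in\Aff^N(\Qbar)$ that
have pairwise disjoint orbits and satisfy $\alpha_f(P)=\delta_f$.
\end{theorem}

We keep the strategy of~\cite{KS}, which is to find a $p$-adic open
set whose points escape to infinity at the largest possible rate. The
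simplification lies in how that set is found. For~(a), Kawaguchi and
Silverman look for a periodic point on the line at infinity. They
distinguish cases according to the degree of the map induced on that
line, and they need separate estimates in degree one, where a periodic
point may not exist. For~(b) they use Guedj's classification of
quadratic maps~\cite{Guedj}. Sano and Shibata~\cite[Appendix]{SS}
later proved a generalization for maps of~$\Aff^2$ with $\delta_f>1$,
including the construction of disjoint orbits, which is not written
out in~\cite{KS}. They also argue by cases at infinity.

The case analysis disappears if one reduces modulo~$p$ first. If~$F$
is the top degree part of a stable map, a dimension count gives a
nonzero point over~$\Fpbar$ on which~$F$ acts as a power of Frobenius,
and its lifts, multiplied by large scalars, escape at the right rate.
The quadratic maps not covered by this argument are either triangular
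or given by a single second order recurrence. Orbits are made disjoint
by using a new prime for each point. The proof, which occupies
Sections~\ref{sec:large}--\ref{sec:quad}, uses only the definition of
the height and textbook algebra. It includes the case $\delta_f=1$, and
it gives the refinement of the theorem in terms of canonical heights
that is proved in~\cite{KS}; see Remark~\ref{rem:canht}.

The other result of~\cite{KS} is deduced there from several theories
of canonical heights. In Section~\ref{sec:four} we prove it directly.
That section is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem~2]{KS}}]
\label{thm:four}
All four parts of the conjecture hold for\textup:
\begin{itemize}
\item[\textup{(a)}] morphisms $f:X\to X$, when $\NS(X)_\RR=\RR$\textup;
\item[\textup{(b)}] regular automorphisms of~$\Aff^N$, extended
  to~$\PP^N$\textup;
\item[\textup{(c)}] automorphisms of smooth projective surfaces\textup;
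\item[\textup{(d)}] monomial maps of~$\PP^N$, at points
  of~$\GG_m^N(\Qbar)$.
\end{itemize}
\end{theorem}

\begin{remark}
Points on which a polynomial map acts as a power of Frobenius are the
quasi-fixed points of Borisov and Sapir~\cite{BS}. Our
Lemma~\ref{lem:frob} is a special case of their density theorem. The
algebra and the Frobenius identity in its proof are also taken
from~\cite[Section~3]{BS}. Since we need only one point, a dimension
count replaces the rest of their argument. The idea of obtaining an
invariant $p$-adic open set from a periodic point over a finite field
was used by Amerik~\cite{Am}, who relied on a theorem of Hrushovski.
\end{remark}

\begin{remark}
For general rational maps, Matsuzawa and Xie~\cite{MX} show that the
points with $\alpha_f(P)\ge\delta_f-\epsilon$ are Zariski dense for
each $\epsilon>0$, and they ask whether~$\epsilon$ can be removed.
Matsuzawa and Wang~\cite{MW} obtain points with $\alpha_f(P)=\delta_f$
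when~$\delta_f$ exceeds all the other dynamical degrees. These results
use much more machinery, and neither contains Theorem~\ref{thm:main}.
\end{remark}

\section{From $p$-adic growth to large sets of points}
\label{sec:large}

For each prime~$p$, fix an extension $|\cdot|_p$ of the $p$-adic
absolute value to~$\Qbar$. Its residue field is~$\Fpbar$. We give
$\Aff^N(\Qbar)$ the norm $\|x\|_p=\max_i|x_i|_p$. The next two sections
are devoted to the following local statement.

\begin{theorem}
\label{thm:growth}
Let~$f$ satisfy condition \textup{(a)} or \textup{(b)} of
Theorem~$\ref{thm:main}$. For every sufficiently large prime~$p$ there
is a nonempty $p$-adically open set $U_p\subset\Aff^N(\Qbar)$ such that
each $P\in U_p$ satisfies
\begin{equation}
  \label{eqn:growth}
  \log\|f^n(P)\|_p\ge c\,\delta_f^n\quad\text{for all $n\ge0$,}
\end{equation}
with a constant $c=c(P)>0$.
\end{theorem}

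To deduce Theorem~\ref{thm:main} we need two remarks on the standard
height~$h$ on $\Aff^N\subset\PP^N$. First, $h$ is a sum of nonnegative
local terms, so for every number field~$K$ and every place~$v$ of~$K$,
\begin{equation}
  \label{eqn:lower}
  h(Q)\ge\frac{\log\|Q\|_v}{[K:\QQ]}\quad\text{for $Q\in\Aff^N(K)$.}
\end{equation}
Second, every dominant polynomial map~$f$ satisfies
\begin{equation}
  \label{eqn:upper}
  \aupper_f(P)\le\delta_f\quad\text{for $P\in\Aff^N(\Qbar)$.}
\end{equation}
Indeed, put $d_m=\deg(f^m)$. The triangle inequality gives
$h\circ f^m\le d_mh+C_m$ with $C_m\ge0$, and hence
$h\circ f^{mk}\le d_m^k(h+kC_m)$. Evaluating at $P,\ldots,f^{m-1}(P)$
gives $\aupper_f(P)\le d_m^{1/m}$, and we let $m\to\infty$.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$, assuming
Theorem~$\ref{thm:growth}$]
Each orbit is defined over a single number field. So
\eqref{eqn:growth}, \eqref{eqn:lower} and~\eqref{eqn:upper} show that
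$\alpha_f(P)$ exists and equals~$\delta_f$ for all $P\in U_p$.

As in~\cite{SS}, list the countably many hypersurfaces of~$\Aff^N$
over~$\Qbar$ as $Y_1,Y_2,\ldots$, and choose points inductively. Given
$Q_1,\ldots,Q_{k-1}$, take~$p$ so large that~$U_p$ exists and that these
points and the coefficients of~$f$ are $p$-integral. The set~$U_p$
contains a product of~$N$ infinite sets, so it contains a point
$Q_k\notin Y_k$. The orbits of $Q_1,\ldots,Q_{k-1}$ consist of
$p$-integral points, whereas by~\eqref{eqn:growth} no point in the
orbit of~$Q_k$ is $p$-integral. Thus the~$Q_k$ have pairwise disjoint
orbits, and no hypersurface contains them all.
\end{proof}

\begin{remark}
\label{rem:canht}
Let~$K'$ be any number field over which~$f$ and some point of~$U_p$ are
defined, and let~$\mathfrak p$ be the prime of~$K'$ given
by~$|\cdot|_p$. By~\eqref{eqn:growth} and~\eqref{eqn:lower}, the weak
lower canonical height
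\[
  \liminf_{n\to\infty}\delta_f^{-n}h\bigl(f^n(P)\bigr)
\]
is positive for all $P\in\Aff^N(K')$ in a $\mathfrak p$-adic ball about
that point. For $N=2$ and $\delta_f>1$, this is the stronger form of
Theorem~\ref{thm:main} stated in~\cite[Section~2]{KS}.
\end{remark}

\section{Algebraically stable maps of $\Aff^N$}
\label{sec:stable}

We begin over a finite field. Exponents on maps always denote
iteration.

\begin{lemma}
\label{lem:frob}
Let $\Phi=(\Phi_1,\ldots,\Phi_N)$ be a polynomial self-map of~$\Aff^N$
over~$\Fpbar$ such that~$\Phi^N$ is not identically zero. Then there is
a point $\xi\in\Aff^N(\Fpbar)$ with $\Phi^n(\xi)\ne0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Choose a power~$q$ of~$p$, larger than $\deg(\Phi)$ and $\deg(\Phi^N)$,
such that~$\Phi$ is defined over~$\FF_q$. Let
\[
  R=\FF_q[x_1,\ldots,x_N]\big/(x_1^q-\Phi_1,\ldots,x_N^q-\Phi_N).
\]
For a monomial order refining the degree, the relations have the
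pairwise coprime leading terms $x_1^q,\ldots,x_N^q$, so they form a
Gr\"obner basis~\cite[Chapter~2, \S9]{CLO}. The monomials with all
exponents less than~$q$ are therefore a basis of~$R$. In particular,
$\dim R=q^N$, and a nonzero polynomial of degree less than~$q$ is
nonzero in~$R$.

Every polynomial~$G$ over~$\FF_q$ satisfies
$G^q=G(x_1^q,\ldots,x_N^q)=G\circ\Phi$ in~$R$. By induction,
\begin{equation}
  \label{eqn:frob}
  x_i^{q^n}=x_i\circ\Phi^n\quad\text{in $R$, for all $i$ and all $n\ge0$.}
\end{equation}
Choose~$i$ such that the polynomial $x_i\circ\Phi^N$ is nonzero. Its
degree is less than~$q$, so $x_i^{q^N}\ne0$ in~$R$. But a nilpotent
element~$r$ of a finite dimensional algebra~$R$ satisfies
$r^{\dim R}=0$. Hence~$x_i$ is not nilpotent, and there is an
$\FF_q$-algebra homomorphism $R\to\Fpbar$ that does not kill it.
Let~$\xi$ be the image of $(x_1,\ldots,x_N)$. By~\eqref{eqn:frob}, the
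$i$th coordinate of $\Phi^n(\xi)$ is $\xi_i^{q^n}\ne0$.
\end{proof}

\begin{proposition}
\label{prop:top}
Let $f:\Aff^N\to\Aff^N$ be a polynomial map over~$\Qbar$ of degree
$d\ge1$, and let~$F$ be its homogeneous part of degree~$d$. Suppose
that $F^N\ne0$. Then for every sufficiently large~$p$ there is a
nonempty $p$-adically open set~$U_p$ such that
\[
  \|f^n(P)\|_p=\|P\|_p^{d^n}>1
  \quad\text{for all $P\in U_p$ and all $n\ge0$.}
\]
\end{proposition}

\begin{proof}
A bar denotes reduction to~$\Fpbar$. Take~$p$ so large that~$f$ has
$p$-integral coefficients and $\bar F^N\ne0$. Let~$U_p$ be the set of
points~$tz$, with $t\in\Qbar$ and $z\in\Aff^N(\Qbar)$, such that
\[
  |t|_p>1,\qquad \|z\|_p=1,\qquad
  \bar F^n(\bar z)\ne0\quad\text{for all $n\ge0$.}
\]
This set is open, because the conditions on~$z$ depend only
on~$\bar z$, and it is nonempty by Lemma~\ref{lem:frob}. For such~$t$
and~$z$, the point $z'=t^{-d}f(tz)$ differs from~$F(z)$ by~$t^{-1}$
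times a $p$-integral vector. So~$z'$ is $p$-integral and reduces
to~$\bar F(\bar z)$. It follows that $f(tz)=t^dz'$ is again in~$U_p$
and has norm~$|t|_p^d$. Now iterate.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:growth}$\textup{(a)}]
The homogeneous part of~$f^N$ of degree~$d^N$ is~$F^N$, which is
nonzero by algebraic stability. So Proposition~\ref{prop:top} applies,
and it gives~\eqref{eqn:growth} because $\delta_f\le d$.
\end{proof}

\begin{example}
Let $a\in\Qbar^*$ have infinite order. It is noted in~\cite{KS} that
the stable map $(ax^2y,xy^2)$ has no periodic point at infinity. It
acts there by $s\mapsto as$, and it is undefined at $s=0$ and
$s=\infty$. Modulo a large prime this obstruction vanishes, since~$a$
becomes a root of unity.
\end{example}

\section{Quadratic maps of $\Aff^2$}
\label{sec:quad}

We are free to make affine changes of coordinates over~$\Qbar$. Indeed,
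for large~$p$ such a change and its inverse are $p$-integral, so they
preserve $\max\{1,\|\cdot\|_p\}$. Once coordinates are chosen, we
take~$p$ so large that all nonzero coefficients of~$f$ are $p$-adic
units, and we write $|\cdot|$ for $|\cdot|_p$.

\begin{proof}[Proof of Theorem~$\ref{thm:growth}$\textup{(b)}]
Let $F\ne0$ be the quadratic part of~$f$. By
Proposition~\ref{prop:top}, we may assume that $F\circ F=0$. The image
of~$F$ is then an irreducible subset of the zero locus of a nonzero
binary quadratic form, so it lies in a line through the origin. Take
this line to be $x=0$. Then $F=(0,G)$, and $F\circ F=0$ says that
$G(0,1)=0$. Thus
\begin{equation}
  \label{eqn:shape}
  f(x,y)=\bigl(L(x,y),\;x(ax+by)+M(x,y)\bigr),
\end{equation}
where $(a,b)\ne(0,0)$ and the polynomials $L,M$ have degree at most~$1$.

\Case{1}{$L$ does not involve~$y$.}
Induction gives $\deg(f^n)\le n+1$, so $\delta_f=1$. Since~$f$ is
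dominant, $L$ is not constant, so $|L(x)|=|x|$ whenever $|x|>1$. We may
therefore take $U_p=\{|x|>1\}$.

\Case{2}{$L$ involves~$y$.}
Use $(x,L)$ as new coordinates. The map keeps the
form~\eqref{eqn:shape}, with new $a$, $b$ and~$M$, and now $L=y$. Hence
$f^n(x_0,x_1)=(x_n,x_{n+1})$, where
\begin{equation}
  \label{eqn:rec}
  x_{n+2}=ax_n^2+bx_nx_{n+1}+M(x_n,x_{n+1}).
\end{equation}
Put $e=1$ if $b\ne0$ and $e=0$ if $b=0$, and define $\lambda>1$ by
$\lambda^2=1+\lambda^e$. As a polynomial in $x_0$ and~$x_1$, the
term~$x_n$ has degree at most~$\lambda^n$. This follows by induction,
since~\eqref{eqn:rec} gives
\[
  \deg(x_{n+2})\le\max\{\lambda^n+\lambda^{n+e},\lambda^{n+1}\}
  =\lambda^{n+2}.
\]
Therefore $\delta_f\le\lambda$. Now let
\[
  U_p=\bigl\{(x,y):1<|x|<|y|<|x|^2\bigr\},
\]
an open set containing $(p^{-2},p^{-3})$. If $(x_n,x_{n+1})\in U_p$,
then
\[
  |M(x_n,x_{n+1})|\le|x_{n+1}|<|x_n|^2<|x_nx_{n+1}|,
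\]
so~\eqref{eqn:rec} has a unique largest term, and
\[
  |x_{n+2}|=|x_n|\,|x_{n+e}|.
\]
This lies strictly between $|x_{n+1}|$ and $|x_{n+1}|^2$, so
$(x_{n+1},x_{n+2})\in U_p$. Thus the last display holds for all~$n$
when $(x_0,x_1)\in U_p$. Put $c=\lambda^{-1}\log|x_0|>0$. The inequality
$\log|x_n|\ge c\lambda^n$ holds for $n=0$ and $n=1$, and so by induction
for all~$n$. Since $\lambda\ge\delta_f$, this proves~\eqref{eqn:growth}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Proof of Theorem~\ref{thm:four}}
\label{sec:four}

We use Weil's height machine and Northcott's finiteness theorem, for
which see~\cite[Part~B]{HS}. Write $P_n=f^n(P)$. A finite orbit has
arithmetic degree~$1$, so we assume that the orbit of~$P$ is infinite.
Then $h(P_n)\to\infty$ by Northcott's theorem. In~(a), (b) and~(c) we
show that $\alpha_f(P)$ is~$1$ or~$\delta_f$, and that it is~$\delta_f$
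for dense orbits. This suffices, because in these cases~$\delta_f$ is
the spectral radius of an integer matrix, hence an algebraic integer.

\subsection{Proof of Theorem~\ref{thm:four}(a)}

An ample divisor~$H$ satisfies $f^*H\equiv\delta_fH$, so the following
well-known fact applies.

\begin{lemma}
\label{lem:polar}
Let~$f$ be a self-morphism of a projective variety over~$\Qbar$, not
necessarily normal. Suppose that $f^*H\equiv dH$ with~$H$ ample and
$d\ge1$. Then $\alpha_f(P)=d$ for every point~$P$ with infinite orbit.
\end{lemma}

\begin{proof}
For $\epsilon>0$, both classes $\epsilon H\pm(f^*H-dH)$ are ample, so
their heights are bounded below. Thus
$|h_H\circ f-dh_H|\le\epsilon h_H+C_\epsilon$. Since
$h_H(P_n)\to\infty$, we get $h_H(P_{n+1})/h_H(P_n)\to d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}(b)}

Let $g=f^{-1}$. Let $d$ and~$e$ be the degrees of $f$ and~$g$, and let
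$F$ and~$G$ be their top degree parts. By~(a) we may assume that
$d,e\ge2$. The indeterminacy loci of~$f$ and~$g$ are cut out on the
hyperplane at infinity by $F=0$ and by $G=0$.

\begin{definition}
The automorphism~$f$ is \emph{regular} if these two loci are disjoint,
that is, if~$0$ is the only common zero of~$F$ and~$G$.
\end{definition}

Since $g\circ f$ is the identity, $G\circ F=0$. So $F(x)\ne0$ implies
$F(F(x))\ne0$, and hence $\delta_f=d$. Let~$Y$ be the closure of the
image under~$f$ of the hyperplane at infinity. Then~$G$ vanishes
on~$Y$, so~$f$ restricts to a morphism $Y\to Y$, which pulls
$\mathcal O(1)$ back to~$\mathcal O(d)$. If~$P$ is at infinity, then
$P_1\in Y$, and Lemma~\ref{lem:polar} gives $\alpha_f(P)=d$.

For affine points we use, at one place only, the escape argument that
underlies the local theory in~\cite{KawReg}. Let~$K$ be a number field
over which $f$, $g$ and~$P$ are defined. The orbit is integral outside
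a finite set of places and has unbounded height, so it is unbounded at
some place~$v$. On the compact set $\{x\in K_v^N:\|x\|_v=1\}$ we have
$\max\{\|F\|_v,\|G\|_v\}\ge2c$ for some $0<c\le1$. By homogeneity there
is an $r>1/c$ such that $\|x\|_v\ge r$ implies
\[
  \|f(x)\|_v\ge c\|x\|_v^d>\|x\|_v
  \quad\text{or}\quad
  \|g(x)\|_v\ge c\|x\|_v^e>\|x\|_v.
\]
Choose $m\ge1$ with $\|P_m\|_v\ge\max\{r,\|P_{m-1}\|_v\}$. The second
alternative fails at~$P_m$, so the first holds, and by induction it
holds at~$P_n$ for all $n\ge m$. Thus
$c\|P_{n+1}\|_v\ge(c\|P_n\|_v)^d$ for $n\ge m$, and $c\|P_m\|_v>1$. Now
\eqref{eqn:lower} and~\eqref{eqn:upper} give $\alpha_f(P)=d$.\qed

\subsection{Proof of Theorem~\ref{thm:four}(c)}

We combine the two nef eigenclasses used in~\cite{KawSurf} with the
idea, from~\cite{KSJordan}, of attaching heights to Jordan blocks.

Put $\delta=\delta_f=\rho(f^*)$, and let $h=h_H\ge1$ with~$H$ ample. For
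$\mu>\delta$, the class $\mu^mH-(f^m)^*H$ is ample when~$m$ is large.
Then $h\circ f^m\le\mu^mh+O(1)$, and the argument for~\eqref{eqn:upper}
gives $\aupper_f(P)\le\delta$. So we may assume that $\delta>1$.

If the orbit is not dense, then~$f$ permutes the finitely many
irreducible curves in its closure. Their union contains some~$P_n$,
hence all of them. An iterate~$f^m$ induces an automorphism of each
curve, and Lemma~\ref{lem:polar} with $d=1$, applied to~$f^m$ and to
$P_0,\ldots,P_{m-1}$, gives $\alpha_f(P)=1$.

Suppose that the orbit is dense. Since~$f^*$ preserves the intersection
form, its inverse also has spectral radius~$\delta$. A linear map
preserving a closed convex cone that has interior and contains no line
has an eigenvector in that cone for its spectral radius~\cite{Bir}. So
there are nonzero nef classes~$\theta^\pm$ with
$f^*\theta^\pm=\delta^{\pm1}\theta^\pm$. They are not proportional, so
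$\theta^+\cdot\theta^->0$ by the Hodge index theorem, and
$\theta^++\theta^-$ is big.

Let~$K$ be a number field over which $X$, $f$ and divisors generating
$\NS(X)$ are defined. The space $\Pic(X_K)\otimes\RR$ maps onto
$\NS(X)_\RR$, and it is finite dimensional by the Mordell--Weil theorem.
Hence the~$\theta^\pm$ lift to classes~$D^\pm$ with
$(f^*-\delta^{\pm1})^kD^\pm=0$ for some~$k$. If~$T$ denotes the shift on
sequences, it follows that $(T-\delta^{\pm1})^k$ takes
$\bigl(h_{D^\pm}(P_n)\bigr)_{n\ge0}$ to a bounded sequence. For
$|\mu|\ne1$, summing a geometric series shows that $T-\mu$ maps the
space of bounded sequences onto itself. Therefore
\[
  h_{D^\pm}(P_n)=u^\pm(n)\,\delta^{\pm n}+O(1)
\]
for some polynomials~$u^\pm$.

If $u^+=0$, then $h_{D^++D^-}$ is bounded on the orbit. The big class
$D^++D^-$ is the sum of an ample class and an effective
$\RR$-divisor~$E$, so Northcott's theorem puts all but finitely
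many~$P_n$ in the support of~$E$. This contradicts density. Thus
$u^+\ne0$, and the bound $|h_{D^+}|=O(h)$ gives
$\alower_f(P)\ge\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:four}(d)}

This case is due to Silverman~\cite{Sil}, who derives it from a finer
result on canonical heights proved with Baker's theorem. Linear algebra
is enough for the statement at hand.

Let~$A$ be the exponent matrix of~$f$, so that $\delta_f=\rho(A)$
by~\cite{HP}. The coordinates of~$P$ generate a subgroup
$\Gamma\subset\Qbar^*$ with finite torsion. Choose a basis
$\gamma_1,\ldots,\gamma_r$ of~$\Gamma$ modulo torsion, and let~$B$ be the
$N\times r$ integer matrix whose rows express the coordinates of~$P$ in
this basis. The corresponding matrix for~$P_n$ is~$A^nB$.

With suitably normalized absolute values, the product formula gives
\[
  h(\gamma_1^{w_1}\cdots\gamma_r^{w_r})
  =\frac12\sum_v\Bigl|\sum_jw_j\log|\gamma_j|_v\Bigr|
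  \quad\text{for $w\in\ZZ^r$.}
\]
The right side is a seminorm on~$\RR^r$. If it vanished on a line, it
would be bounded on the infinitely many lattice points near that line,
contrary to Northcott's theorem. So it is a norm. The height of a point
lies between the maximum and the sum of the heights of its coordinates,
and hence $h(P_n)\asymp\|A^nB\|$.

Let $W\subset\QQ^N$ be spanned by the columns of $B,AB,\ldots,A^{N-1}B$.
It is $A$-stable, and $\|A^nB\|\asymp\bigl\|A^n|_W\bigr\|$ because~$A^n$
commutes with each~$A^j$. The spectral radius formula now gives
\[
  \alpha_f(P)=\max\bigl\{1,\rho(A|_W)\bigr\}.
\]
This is~$1$ or the modulus of an eigenvalue of~$A$, so it belongs to a
finite set of algebraic integers. If $W\ne\QQ^N$, choose a nonzero
$m\in\ZZ^N$ orthogonal to~$W$. Along the orbit, the monomial
$x_1^{m_1}\cdots x_N^{m_N}$ takes values in the finite torsion subgroup
of~$\Gamma$, so the orbit is not dense. Thus a dense orbit has $W=\QQ^N$
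and $\alpha_f(P)=\delta_f$.\qed

\end{document}
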